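\documentclass[10pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Complexifications up to cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We invert the classes of the general linear groups in the Grothendieck ring of real algebraic varieties. We prove that a morphism which is bijective on real points then preserves the class of a variety, whatever its degree. It follows that, in every dimension, all complexifications of a closed manifold with algebraic homology have the same class. In dimension at most $7$, the class of a smooth projective real variety is a polynomial in the class of the line exactly when its homology is algebraic. In the other direction, we construct uncountably many rational complexifications of $\R^2$, no two of which become birationally diffeomorphic after multiplication by an affine space.
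\end{abstract}
\maketitle

\section*{Introduction}

A \emph{complexification} of a manifold $M$ is a smooth real algebraic variety $X$ with $X(\R)\approx M$. The problem behind the fake real planes of Dubouloz and Mangolte \cite{DM15,DM16} is to decide how much of $X$ is determined by $M$. For rational projective surfaces the answer is known: by Biswas and Huisman \cite{BH07}, diffeomorphic real loci are birationally diffeomorphic. This already fails for $M=\R^2$, by Blanc and Dubouloz \cite{BlD18}. Without the rationality assumption, the function field is an obvious obstruction, as two examples show.

\begin{enumerate}
\item The elliptic curve $C_0$ with affine equation $y^2=x^3+x$ is a complexification of the circle. The morphism $y\colon C_0\to\PP^1$ has degree $3$ and is bijective on real points.
\item For a general real polynomial $f$ of large degree, the surface $\{z^3+z=f(x,y)\}$ is a non rational complexification of $\R^2$. Its projection to the $(x,y)$-plane also has degree $3$ and is bijective on real points.
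\end{enumerate}

We show that this obstruction disappears when one is allowed to stabilize, cut and paste.

\begin{defn}\label{def:K}
Let $K$ be the Grothendieck ring of real algebraic varieties. It is generated by the classes $[X]$ of varieties over $\R$, with the relations $[X]=[Z]+[X\setminus Z]$ for $Z\subset X$ closed, and $[X]=0$ when $X(\R)=\emptyset$. Put $\LL=[\A^1]$ and
\[
\KK=K\big[\LL^{-1},\,(\LL^j-1)^{-1},\ j\geq1\big].
\]
Two real varieties are \emph{stably congruent} if they have the same class in $\KK$.
\end{defn}

The ring $\KK$ is obtained from $K$ by inverting the classes $[\GL_m]$. So $X$ and $Y$ are stably congruent if and only if, for some $m$ and some variety $W$, the real loci of $(X\times\GL_m)\sqcup W$ and $(Y\times\GL_m)\sqcup W$ can be cut into finitely many Zariski locally closed pieces which match under birational diffeomorphisms. For complex varieties, the analogous relation preserves Hodge numbers. This leads to a first question.

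\begin{question}
Are the varieties in the two examples stably congruent to $\PP^1$ and $\A^2$?
\end{question}

Our main result gives a positive answer in full generality.

\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be a morphism of real algebraic varieties inducing a bijection $X(\R)\to Y(\R)$. Then $X$ and $Y$ are stably congruent.
\end{thm}

No smoothness or properness is assumed. Some localization is necessary, because $K$ detects stable birational types (see \cite{Fi17}, after \cite{LL03}), so that $[C_0]\neq[\PP^1]$ in $K$. The next question is then natural.

\begin{question}
When are two complexifications of a closed manifold stably congruent?
\end{question}

A smooth projective real variety $X$ is called \emph{totally algebraic} if $H^*(X(\R);\Z_2)$ is spanned by classes of algebraic subvarieties.

\begin{thm}\label{thm:closed}
Let $X$ and $Y$ be smooth projective real varieties.

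a) Suppose that $X(\R)\approx Y(\R)$ and that $Y$ is totally algebraic. Then $X$ is stably congruent to $Y$ if and only if $X$ is totally algebraic.

b) If $\dim X\leq7$, then the class of $X$ in $\KK$ is a polynomial in $\LL$ if and only if $X$ is totally algebraic. In that case $[X]=\sum_i\dim H^i(X(\R);\Z_2)\,\LL^i$.
\end{thm}

Part a) is a cut-and-paste form of the Biswas--Huisman theorem which holds in every dimension and does not require rationality. It implies, for instance, that every projective complexification of the sphere $S^n$ is stably congruent to the standard quadric. Stable congruence nevertheless remains fine enough to separate many complexifications of the plane.

\begin{thm}\label{thm:planes}
There is a family of cardinality $2^{\aleph_0}$ of rational complexifications of $\R^2$ which are pairwise not stably congruent. In particular, for distinct members $S$ and $S'$ and any $k\geq 0$, the real loci of $S\times\A^k$ and $S'\times\A^k$ are not birationally diffeomorphic.
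\end{thm}

The ring $K$ was studied by Quarez \cite{Qu01} and by McCrory and Parusi\'nski \cite{MP03}. The latter constructed the virtual Poincar\'e polynomial $\beta\colon K\to\Z[t]$ and showed in \cite{MP11} that it is preserved by regular homeomorphisms. Theorem~\ref{thm:main} extends this property to every invariant which factors through $\KK$. This includes the class in the dimensional completion of $K[\LL^{-1}]$ used in motivic integration.

The closest earlier result we know is due to Fichou \cite{Fi17}: the Grothendieck ring of arc-symmetric sets is $\Z[t]$. In that ring, invariance under the bijections considered here is among the defining relations, whereas we derive it from birational diffeomorphisms alone. That ring is also much coarser than $\KK$, by Theorem~\ref{thm:planes}. Our use of Mikhalkin's theorem in Section~\ref{sec:closed} follows \cite{MP11,Fi17}.

To prove Theorem~\ref{thm:main}, we compute the class of one variety through two different fibrations, as Borisov \cite{Bo18} did to show that $\LL$ is a zero divisor over $\mathbb{C}$. Our variety is built from Weil restrictions of Pfister quadrics. We make Weil restriction additive by discarding the points at which a field extension splits, a device modeled on the marks of a Burnside ring.

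We stress that Theorems~\ref{thm:main} and~\ref{thm:closed} give equalities of classes. They do not produce birational diffeomorphisms between the varieties themselves.

\section{Generalities on cutting and pasting}

\subsubsection*{Terminological conventions}
\begin{enumerate}
\item The letter $F$ denotes a finitely generated extension of $\R$. An \emph{$F$-variety} is a separated scheme of finite type over $F$. A \emph{point} is a point $x$ of the scheme, with residue field $\kappa(x)$.
\item A field is \emph{real} if it can be ordered. A variety is \emph{imaginary} if none of its residue fields is real. For $F=\R$, this means that the real locus is empty, by the Artin--Lang theorem.
\item We let $K(F)$ be the Grothendieck ring of $F$-varieties modulo the classes of imaginary ones. We let $\KK(F)$ be its localization at $\LL$ and the $\LL^j-1$. Both rings are zero if $F$ is not real. For $F=\R$ they are $K$ and $\KK$.
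\item Real algebraic sets and regular maps are as in \cite{BCR}. A regular map extends to a morphism on a Zariski neighborhood of the real locus, so Theorem~\ref{thm:main} applies to regular bijections. By resolution of singularities, every compact nonsingular real algebraic set is the real locus of a smooth projective variety.
\item Homology and cohomology have coefficients in $\Z_2=\Z/2\Z$.
\end{enumerate}

\subsection{Cutting and pasting in families}

The following principle is standard.

\begin{lem}\label{lem:fibers}
Let $X$ and $Y$ be varieties over an $F$-variety $B$. If $[X_b]=[Y_b]$ in $\KK(\kappa(b))$ for every point $b\in B$, then $[X]=[Y]$ in $\KK(F)$.
\end{lem}

\begin{proof}
By noetherian induction, we may assume that $B$ is integral, and it is enough to prove the equality over some dense open subset of $B$.

At the generic point $\eta$ we have $p(\LL)([X_\eta]-[Y_\eta])=0$ in $K(\kappa(\eta))$, where $p(\LL)$ is a product of factors $\LL$ and $\LL^j-1$. This relation involves finitely many varieties, isomorphisms and closed immersions. All of them extend over a dense open subset of $B$.

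The imaginary varieties among them have imaginary extensions after $B$ is shrunk further. Indeed, an imaginary variety has a finite partition into affine pieces on each of which $-1$ is a sum of squares of regular functions, and such identities extend. Viewing the extended varieties as $F$-varieties gives the required relation.
\end{proof}

\subsection{Sums of squares}\label{sub:squares}

For $k=2^r$ with $r\geq1$, let $q=x_1^2+\cdots+x_k^2$. Put
\[
U=\{q\neq0\}\subset\A^k,\qquad Q=\{q=1\}\subset\A^k .
\]
For a field $E$ of characteristic zero, let $D(E)$ be the set of nonzero values of $q$ on $E^k$. We need three classical results, for which we refer to \cite[Chapters VII, X and XI]{La05}.

\begin{thm}\label{thm:pfister}
a) (Pfister) For every $a\in D(E)$, the forms $q$ and $aq$ are isometric over $E$. So $D(E)$ is a subgroup of $E^*$, and the quadric $\{q=a\}$ is isomorphic to $Q_E$.

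b) (Scharlau) For every finite extension $E'/E$, the norm maps $D(E')$ into $D(E)$.

c) (Pfister) If $E$ has transcendence degree less than $r$ over $\R$, then every nonzero sum of squares in $E$ belongs to $D(E)$.
\end{thm}

\begin{example}\label{ex:sphere}
The complement of $U$ in $\A^k$ consists of the origin and an imaginary variety. Stereographic projection identifies $Q\setminus\{x_k=1\}$ with the complement in $\A^{k-1}$ of the imaginary quadric $\{1+y_1^2+\cdots+y_{k-1}^2=0\}$. The remaining part $Q\cap\{x_k=1\}$ consists of one rational point and an imaginary variety. So in $K(F)$ we have
\[
[U]=\LL^k-1,\qquad [Q]=\LL^{k-1}+1 .
\]
These formulas hold for every $k\geq1$.
\end{example}

\subsection{Invariants coming from algebraic cycles}

For a smooth projective real variety $X$, let $H^i_{\alg}(X)\subset H^i(X(\R))$ be the image of the Borel--Haefliger cycle map on $\mathrm{CH}^i(X)$ \cite{BH61}. This map is compatible with products, pull-backs and push-forwards. Recall that $\beta([X])=\sum_i\dim H^i(X(\R))\,t^i$.

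\begin{prop}\label{prop:alpha}
Let $Y$ be a smooth projective real variety. There is a group homomorphism $\alpha_Y\colon K\to\Z[t]$ such that
\[
\alpha_Y([X])=\sum_i\dim H^i_{\alg}(X\times Y)\,t^i
\]
for every smooth projective $X$. It satisfies $\alpha_Y(\LL x)=t\,\alpha_Y(x)$. So, like $\beta$, it extends to a homomorphism $\KK\to\mathbb{Q}(t)$.
\end{prop}

\begin{proof}
Let $\tilde X$ be the blow-up of $X$ along a smooth subvariety $Z$ of codimension $c$, with exceptional divisor $E$. The blow-up and projective bundle formulas for Chow groups and for the cohomology of real loci correspond under the cycle map. This gives
\[
H^i_{\alg}(\tilde X)\simeq H^i_{\alg}(X)\oplus\bigoplus_{j=1}^{c-1}H^{i-j}_{\alg}(Z),
\qquad
H^i_{\alg}(E)\simeq\bigoplus_{j=0}^{c-1}H^{i-j}_{\alg}(Z).
\]
The same holds after multiplication by $Y$. So $\alpha_Y$ respects the relation $[\tilde X]-[E]=[X]-[Z]$. By Bittner's presentation \cite{Bi04}, it is defined on the Grothendieck group of all $\R$-varieties.

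By resolution of singularities, the class of an imaginary variety is a combination of classes of smooth projective imaginary varieties. Since $\alpha_Y$ vanishes on these, it factors through $K$. The last assertion follows from the projective bundle formula for $X\times\PP^1$.
\end{proof}

We write $\alpha$ for $\alpha_Y$ when $Y$ is a point. A smooth projective $X$ is totally algebraic if and only if $\alpha([X])=\beta([X])$.

\section{Morphisms which are bijective on real points}

In this section, we first treat the zero-dimensional case of Theorem~\ref{thm:main} over an arbitrary base field $F$. The general case then follows from Lemma~\ref{lem:fibers}.

\subsection{Algebras with one real place}

We say that a finite \'etale $F$-algebra $A$ has \emph{one real place} if, for every real closed field $R\supset F$, there is exactly one $F$-homomorphism $A\to R$. This property is preserved by extension of the base field. We denote the norm of $A$ over $F$ by $N$.

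\begin{lem}\label{lem:place}
Suppose that $A$ has one real place.

a) If $F$ is real, then $A=A_0\times A'$, where $A_0$ is a field of odd degree over $F$ with one real place, and $\Spec A'$ is imaginary.

b) For every unit $\lambda\in A$, the element $\lambda/N(\lambda)$ is a sum of squares in $A$.
\end{lem}

\begin{proof}
For a real closed field $R\supset F$, the number of $F$-embeddings into $R$ of a field factor of $A$ has the same parity as its degree. These numbers add up to $1$. So exactly one factor has odd degree, and that factor carries the embedding for every $R$. The other factors cannot be ordered. This proves a).

Let $\varphi\colon A\to R$ be a homomorphism to a real closed field. Then $A\otimes_FR\simeq R\times R(\sqrt{-1})^m$, and the first projection is induced by $\varphi$. So $N(\lambda)$ is the product of $\varphi(\lambda)$ and $m$ positive elements. Thus $\lambda/N(\lambda)$ is positive for every ordering of every field factor of $A$. Assertion b) follows from the Artin--Schreier theorem.
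\end{proof}

\subsection{A variety with two quadric fibrations}

Let $F$ be real, of transcendence degree $n$ over $\R$. Let $A$ be a field of odd degree $d$ over $F$ with one real place. Take $k=2^r$ with $r>n+d$, and let $q$, $U$ and $Q$ be as in \S\,\ref{sub:squares}.

For a quasi-affine $A$-variety $X$, let $\Res X$ be its Weil restriction to $F$. Its points with values in an extension $F'$ of $F$ are the points of $X$ with values in $A\otimes_FF'$. In particular $\Res\A^m_A\simeq\A^{md}_F$. Put $T=\Res\mathbb{G}_{m,A}$, and consider the $F$-variety
\[
Z=\Big\{(\lambda,u,w)\in T\times U_F\times\Res\A^k_A\ :\ q(w)=q(u)\,\frac{\lambda}{N(\lambda)}\Big\}.
\]

\begin{prop}\label{prop:two}
The following equality holds in $\KK(F)$:
\[
(\LL^k-1)\,[T]\,[\Res Q_A]=(\LL-1)(\LL^{k-1}+1)\,[\Res U_A].
\]
\end{prop}

\begin{proof}
We show that both sides are equal to $[Z]$.

1) Consider the projection $Z\to T\times U_F$. Let $(\lambda,u)$ be a point of the base, with residue field $F'$. Let $F_1\subset F'$ be the residue field of its image in $T$.

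The field factors of $A\otimes_FF_1$ have transcendence degree at most $n+d<r$ over $\R$. By Lemma~\ref{lem:place} b) over $F_1$ and Theorem~\ref{thm:pfister} c), the element $\lambda/N(\lambda)$ is a nonzero value of $q$ in each of them. The element $q(u)$ is a nonzero value of $q$ over $F'$.

By Theorem~\ref{thm:pfister} a), the quadric $\{q(w)=q(u)\lambda/N(\lambda)\}$ is therefore isomorphic to $Q$ over $A\otimes_FF'$. So the fiber of $Z$ is isomorphic to $(\Res Q_A)_{F'}$. Lemma~\ref{lem:fibers} and Example~\ref{ex:sphere} give
\[
[Z]=[T]\,(\LL^k-1)\,[\Res Q_A].
\]

2) Put $s=q(u)/N(\lambda)$, an invertible function on $Z$. Then $\lambda=q(w)/s$ and $N(\lambda)=s^{-d}N(q(w))$. This change of variables identifies $Z$ with
\[
\big\{(w,s,u)\in\Res U_A\times\Gm\times\A^k_F\ :\ q(u)=s^{1-d}N(q(w))\big\}.
\]

Let $(w,s)$ be a point of $\Res U_A\times\Gm$, with residue field $F'$. Theorem~\ref{thm:pfister} b), applied to each field factor of $A\otimes_FF'$, shows that $N(q(w))\in D(F')$. Since $d$ is odd, $s^{1-d}$ is a nonzero square. So the fiber over $(w,s)$ is isomorphic to $Q_{F'}$. Lemma~\ref{lem:fibers} and Example~\ref{ex:sphere} now give
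\[
[Z]=[\Res U_A]\,(\LL-1)(\LL^{k-1}+1).\qedhere
\]
\end{proof}

\subsection{The zero-dimensional case}

\begin{prop}\label{prop:zero}
If a finite \'etale $F$-algebra $A$ has one real place, then $[\Spec A]=1$ in $\KK(F)$.
\end{prop}

\begin{proof}
We argue by induction on $d=\dim_FA$, for all fields $F$ at once. We may assume that $F$ is real. By Lemma~\ref{lem:place} a), we may also assume that $A$ is a field of odd degree. The case $d=1$ is trivial, so let $d\geq3$.

Call a point $x$ of an $F$-variety \emph{negligible} if $\kappa(x)$ is not real or $A\otimes_F\kappa(x)$ is not a field. Let $J\subset\KK(F)$ be the ideal generated by the classes of the varieties all of whose points are negligible. We will show that $[\Spec A]-1$ annihilates $J$, and that $J$ is the unit ideal.

\smallskip
1) \emph{The element $[\Spec A]-1$ annihilates $J$.} Let $W$ be a variety whose points are all negligible, and let $x\in W$. We claim that $[\Spec(A\otimes_F\kappa(x))]=1$ in $\KK(\kappa(x))$. This is trivial if $\kappa(x)$ is not real. Otherwise $A\otimes_F\kappa(x)$ is not a field, so the factor $A_0$ given by Lemma~\ref{lem:place} a) has degree less than $d$. The claim then follows from the induction hypothesis.

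Applying Lemma~\ref{lem:fibers} over $W$, we obtain $[\Spec A]\,[W]=[W]$.

\smallskip
2) \emph{Weil restriction is additive modulo $J$.} Let $X$ be a quasi-affine $A$-variety and let $X'\subset X$ be closed. Then $\Res X'$ and $\Res(X\setminus X')$ are disjoint locally closed subvarieties of $\Res X$.

Let $x\in\Res X$ be a point which is not negligible. It defines a point of $X$ with values in the \emph{field} $A\otimes_F\kappa(x)$. That point lies either in $X'$ or in $X\setminus X'$, so $x$ belongs to one of the two subvarieties. Thus
\[
[\Res X]\equiv[\Res X']+[\Res(X\setminus X')]\pmod J .
\]
Furthermore, the field $A\otimes_F\kappa(x)$ embeds into a real closure of $\kappa(x)$, and so it is real. Hence no such $x$ exists when $X$ is imaginary, and in that case $[\Res X]\in J$.

We apply these two facts to $\A^1=\Gm\sqcup\{0\}$ and to the decompositions of Example~\ref{ex:sphere}, taken over $A$. This gives, modulo $J$,
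\[
[T]\equiv\LL^d-1,\qquad[\Res U_A]\equiv\LL^{kd}-1,\qquad[\Res Q_A]\equiv\LL^{(k-1)d}+1 .
\]

\smallskip
3) \emph{The ideal $J$ is the unit ideal.} Consider the polynomial
\[
P(\xi)=(\LL-1)(\LL^{-1}\xi+1)(\xi^d-1)-(\LL^d-1)(\xi-1)(\LL^{-d}\xi^d+1)
\]
with coefficients in $\KK(F)/J$. It has degree at most $d+1$ in $\xi$ and does not depend on $k$. By step 2) and Proposition~\ref{prop:two}, we have $P(\LL^k)=0$ for every $k=2^r$ with $r>n+d$.

The differences $\LL^k-\LL^{k'}$, for $k\neq k'$, are invertible. So the Vandermonde matrix of any $d+2$ of these roots is invertible, and all coefficients of $P$ vanish. But its constant coefficient is
\[
P(0)=-(\LL-1)+(\LL^d-1)=\LL(\LL^{d-1}-1),
\]
which is invertible because $d>1$. So $\KK(F)/J=0$.

\smallskip
Steps 1) and 3) together give $[\Spec A]=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By the Tarski--Seidenberg transfer principle, $X(R)\to Y(R)$ is bijective for every real closed field $R\supset\R$. Let $y\in Y$ and put $F=\kappa(y)$. Then $X_y(R)$ has exactly one element for every real closed $R\supset F$.

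Partition the reduced fiber into finitely many smooth irreducible $F$-varieties. By the implicit function theorem, a smooth variety of positive dimension with an $R$-point has infinitely many. So the pieces of positive dimension are imaginary. The other pieces form the spectrum of a finite \'etale $F$-algebra with one real place.

Proposition~\ref{prop:zero} gives $[X_y]=1$ in $\KK(F)$. Since this holds for every $y$, Lemma~\ref{lem:fibers} gives $[X]=[Y]$. \qed

\begin{rem}
The theorem applies to every bijection $X(\R)\to Y(\R)$ whose graph is the real locus of a constructible subset of $X\times Y$. It suffices to apply it to the two projections from a disjoint union of strata of that subset.

It does not extend to all Nash diffeomorphisms. A smooth cubic $C$ whose real locus has two components is Nash diffeomorphic to $\PP^1\sqcup\PP^1$. But $\alpha([C])=1+2t$, while $\alpha([\PP^1\sqcup\PP^1])=2+2t$.
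\end{rem}

\section{Complexifications of closed manifolds}\label{sec:closed}

\subsection{Totally algebraic complexifications}

We use the following form of the Nash--Tognoli theorem, due to Benedetti--Tognoli \cite{BT80} and Akbulut--King \cite[\S\S\,2.7--2.8]{AK92}.

\begin{thm}\label{thm:approx}
Let $V$ be a totally algebraic smooth projective real variety. Let $f\colon M\to V(\R)$ be a smooth map from a closed manifold. Then there exist a compact nonsingular real algebraic set $\Gamma$, a diffeomorphism $h\colon M\to\Gamma$ and a regular map $g\colon\Gamma\to V(\R)$ such that $g\circ h$ is arbitrarily close to $f$ in the $\mathcal{C}^\infty$ topology.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:closed} a)]
Suppose that $X$ is totally algebraic, and let $\varphi\colon X(\R)\to Y(\R)$ be a diffeomorphism. By the K\"unneth formula, $X\times Y$ is totally algebraic. Apply Theorem~\ref{thm:approx} to the map $(\mathrm{id},\varphi)$ from $X(\R)$ to $(X\times Y)(\R)$.

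Diffeomorphisms between closed manifolds form a $\mathcal{C}^1$-open set. So, for a close enough approximation, both components of $g$ are regular bijections. Theorem~\ref{thm:main} gives $[X]=[\Gamma]=[Y]$ in $\KK$.

Conversely, if $[X]=[Y]$ in $\KK$, then $\alpha([X])=\alpha([Y])=\beta([Y])=\beta([X])$. So $X$ is totally algebraic.
\end{proof}

\begin{example}
A projective complexification $X$ of $S^n$, $n\geq1$, is totally algebraic, since the cohomology of $S^n$ is spanned by the classes of $X$ and of a point. So $[X]=\LL^n+1$ in $\KK$. This applies to every smooth hypersurface of $\PP^{n+1}$ whose real locus is a single sphere, whatever its degree.

The cohomology of $\R\PP^{2m}$ is generated by the first Stiefel--Whitney class, which is the class of a canonical divisor. So every projective complexification of $\R\PP^{2m}$ is stably congruent to $\PP^{2m}$.
\end{example}

\subsection{Behavior under topological blow-ups}

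Call a closed manifold $M$ \emph{admissible} if it has a totally algebraic projective complexification. By Theorem~\ref{thm:closed} a), the class in $\KK$ of such a complexification depends only on $M$. We denote it by $\langle M\rangle$.

\begin{prop}\label{prop:blowup}
Let $M$ be admissible, and let $M'\subset M$ be an admissible closed submanifold of codimension $c\geq2$. Then the blow-up $\tilde M$ of $M$ along $M'$ is admissible, and
\[
\langle\tilde M\rangle=\langle M\rangle+(\LL+\cdots+\LL^{c-1})\langle M'\rangle .
\]
\end{prop}

\begin{proof}
Let $X$ and $X'$ be totally algebraic complexifications of $M$ and $M'$. Apply Theorem~\ref{thm:approx} to the natural map $M'\to(X'\times X)(\R)$. We obtain a compact nonsingular real algebraic set $\Gamma$, a regular diffeomorphism $\Gamma\to X'(\R)$, and a regular map $j\colon\Gamma\to X(\R)$. The map $j$ is a smooth embedding whose image is isotopic to $M'$. Since algebraic classes pull back to algebraic classes, $\Gamma$ is totally algebraic.

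The image $j(\Gamma)$ need not be Zariski closed, so we change $X$. Real projective spaces embed biregularly as Zariski closed subsets of spheres. So we may assume that $\Gamma$ is Zariski closed in the unit sphere of some $\R^N$. View $\R^N$ inside $S^N$ by stereographic projection. Then
\[
\Gamma_1=\{(j(z),z):z\in\Gamma\}
\]
is a nonsingular Zariski closed subset of $X(\R)\times S^N$.

Choose a smooth map $w\colon X(\R)\to\R^N$ with $w(j(z))=z$ for all $z\in\Gamma$. The smooth map $(x,y)\mapsto w(x)$ on $X(\R)\times S^N$ restricts on $\Gamma_1$ to the regular map $y$. By the relative Weierstrass approximation theorem \cite[\S\,2.8]{AK92}, it has arbitrarily $\mathcal{C}^1$-close regular approximations $\tilde w$ with $\tilde w=y$ on $\Gamma_1$.

For a close enough approximation, the map $y\mapsto\tilde w(x,y)$ has derivative of norm at most $1/2$ on $\R^N$, for every $x$. It then has a unique fixed point, which depends smoothly on $x$. So
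\[
X_1=\{(x,y)\in X(\R)\times\R^N:\ y=\tilde w(x,y)\}
\]
is a compact nonsingular real algebraic set containing $\Gamma_1$. The projection $X_1\to X(\R)$ is a regular diffeomorphism which carries $\Gamma_1$ onto $j(\Gamma)$. In particular, $X_1$ is totally algebraic.

The algebraic blow-up of $X_1$ along $\Gamma_1$ is a complexification of $\tilde M$. It is totally algebraic by the formula in the proof of Proposition~\ref{prop:alpha}. Its class is $[X_1]+(\LL+\cdots+\LL^{c-1})[\Gamma_1]$.
\end{proof}

\subsection{Varieties of dimension at most $7$}

We need two further known results.

\begin{enumerate}
\item Every closed manifold of dimension at most $5$ is admissible. Indeed, its homology is spanned by submanifolds by Thom \cite{Th54}. These can be made simultaneously algebraic by the relative Nash theorem of Akbulut and King \cite{AK81}; see also \cite{Te95}.
\item By Mikhalkin \cite{Mi97,Mi99}, any two closed connected manifolds of the same dimension have diffeomorphic iterated blow-ups along closed submanifolds; see also \cite{MP11} for this formulation.
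\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:closed} b)]
The homomorphisms $\alpha$ and $\beta$ agree on polynomials in $\LL$. So if $[X]$ is such a polynomial, then $X$ is totally algebraic. This implication holds in every dimension.

For the converse, put
\[
\delta(M)=\langle M\rangle-\sum_i\dim H^i(M)\,\LL^i
\]
for $M$ admissible. We prove that $\delta(M)=0$ by induction on $n=\dim M\leq7$. The case $n=0$ is clear. Each irreducible component of a totally algebraic variety is totally algebraic, and its real locus is connected or empty. So we may assume that $M$ is connected and $n\geq1$.

By (2), the manifolds $M$ and $S^n$ have a common iterated blow-up. Blowing up a hypersurface changes nothing, so all centers may be assumed to have dimension at most $n-2\leq5$. They are admissible by (1), and $\delta$ vanishes on them by induction.

The Poincar\'e polynomial obeys the same blow-up formula as in Proposition~\ref{prop:blowup}. So every manifold in the two towers is admissible, and $\delta$ is constant along each tower. Hence $\delta(M)=\delta(S^n)$, which is zero by Example~\ref{ex:sphere}.
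\end{proof}

The bound on the dimension is used only to ensure that the centers are admissible. There are non admissible manifolds of dimension $6$ \cite{Te95}, so the argument stops here.

\begin{question}
Does Theorem~\ref{thm:closed} b) hold in every dimension?
\end{question}

\section{Complexifications of the plane}

Following \cite{DM16}, a \emph{real plane} is a smooth real surface $S$ with $S(\R)\approx\R^2$. In this section, we first give a condition under which $S$ is stably congruent to $\A^2$. We then construct the surfaces of Theorem~\ref{thm:planes}.

\subsection{Real planes stably congruent to $\A^2$}

\begin{prop}\label{prop:tree}
Let $S=V\setminus B$ be a real plane, where $V$ is a smooth projective real surface and $B$ is a real SNC divisor whose dual graph is a tree. Suppose that every conjugation-invariant component of $B$ has connected or empty real locus. Then $S$ is stably congruent to $\A^2$.
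\end{prop}

\begin{proof}
The closed surface $V(\R)$ is connected, since it contains $S(\R)$ as a dense subset. The long exact sequence in Borel--Moore homology shows that $B(\R)$ is nonempty and connected, and that $H_1(B(\R))\to H_1(V(\R))$ is an isomorphism.

So $B(\R)$ is either a point or a tree of $m$ circles, each of which is the whole real locus of a component of $B$. In the first case put $m=0$. These circles form a basis of $H_1(V(\R))$, so $V$ is totally algebraic.

By Theorem~\ref{thm:closed} b), we have $[V]=\LL^2+m\LL+1$, and each of the $m$ components has class $\LL+1$. Thus $[B]=m\LL+1$, and $[S]=[V]-[B]=\LL^2$.
\end{proof}

The boundary of a fake real plane is a tree of rational curves \cite{DM16}, so all fake real planes satisfy the hypothesis. The proposition does not require $V$ or the components of $B$ to be rational.

\subsection{Real planes obtained from smooth cubic curves}

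\subsubsection{Construction}

Let $C\subset\PP^2$ be a smooth real cubic whose real locus has two components. Choose a real line $\ell$ through an interior point of its oval. It meets $C$ transversally in three real points. In $\A^2=\PP^2\setminus\ell$, the real locus of $C\setminus\ell$ consists of three disjoint properly embedded arcs.

Blow up one real point on each arc, and let $S_C$ be the complement of the proper transform of $C\setminus\ell$. This is a smooth rational real surface.

The three arcs divide $\R^2$ into four open cells, whose adjacency graph is a tree. Each exceptional curve meets $S_C(\R)$ along a line, which joins the two cells adjacent to the corresponding arc. So $S_C(\R)$ is connected, simply connected and non compact. Hence it is diffeomorphic to $\R^2$.

By construction,
\begin{equation}\label{eq:class}
[S_C]=\LL^2-([C]-3)+3\LL .
\end{equation}
In particular $\beta([S_C])=t^2+t+1$, so $S_C$ is not stably congruent to $\A^2$.

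\subsubsection{Stable congruence}

\begin{prop}\label{prop:cubics}
If $S_C$ and $S_{C'}$ are stably congruent, then the real elliptic curves $C$ and $C'$ are isogenous.
\end{prop}

\begin{proof}
By \eqref{eq:class}, we have $[C]=[C']$ in $\KK$. Applying $\alpha_C$, we obtain
\[
\dim H^1_{\alg}(C\times C)=\dim H^1_{\alg}(C'\times C).
\]

Suppose that $C$ and $C'$ are not isogenous. Then $\mathrm{Pic}(C'\times C)$ is generated by the pull-backs of divisors on the two factors. The real locus of $C'\times C$ consists of four tori. So $H^1_{\alg}(C'\times C)$ has a basis of four fibers, one over each real component of each factor.

On $C\times C$, the corresponding four classes are again independent. We claim that the diagonal is not in their span. For a class in that span, the coefficient of the vertical circle is the same on the two tori lying over a given component of the first factor. For the diagonal, this coefficient is $1$ on one of the two tori and $0$ on the other. So $\dim H^1_{\alg}(C\times C)\geq5$, a contradiction.
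\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
The curves $y^2=x(x-1)(x-a)$, with $a>1$, have two real components and take $2^{\aleph_0}$ distinct $j$-invariants. An isogeny class contains only countably many $j$-invariants. Choose one curve $C$ in each isogeny class met by this family. By Proposition~\ref{prop:cubics}, the surfaces $S_C$ are pairwise not stably congruent.

Finally, a birational diffeomorphism between the real loci of $S\times\A^k$ and $S'\times\A^k$ gives $\LL^k[S]=\LL^k[S']$ in $K$, and hence $[S]=[S']$ in $\KK$.
\end{proof}

\begin{example}\label{ex:isogeny}
In Proposition~\ref{prop:cubics}, isogeny cannot be replaced by isomorphism. Let $C'$ be the quotient of $C$ by the subgroup of order $3$ on which complex conjugation acts by inversion. This subgroup has no nonzero real point, and its Galois cohomology in degree $1$ vanishes because its order is odd. So $C\to C'$ is bijective on real points.

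By Theorem~\ref{thm:main} and \eqref{eq:class}, the planes $S_C$ and $S_{C'}$ are stably congruent. Yet $C$ and $C'$ are not isomorphic when $C$ has no complex multiplication.
\end{example}

\begin{question}
With $C$ and $C'$ as in Example~\ref{ex:isogeny}, are the real loci of $S_C\times\GL_m$ and $S_{C'}\times\GL_m$ birationally diffeomorphic for large $m$?
\end{question}

\end{document}
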